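# A short proof of perfect sampling on $\mathbb Z^2$ under weak spatial mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand and Jerrum proved that their lazy depth-first algorithm samples any finite window of a soft spin system on $\mathbb Z^2$ exactly, in expected linear time, under weak spatial mixing. We give a short, self-contained proof for the same algorithm. Its core is a single contraction inequality on concentric squares. The proof needs only a weaker form of the mixing hypothesis.

## 1. Previous work and what is new

Anand and Jerrum introduced lazy depth-first sampling under strong spatial mixing [2]. In [1] they showed that on $\mathbb Z^2$ weak spatial mixing suffices, provided the recursion stays on a mesh of large spacing $L$. The main difficulty is to show that the boundary of a square of side $2L$ has influence $o(1/L)$ on a central vertex, even when arbitrary mesh vertices inside the square are pinned.

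Their proof adapts the argument of Martinelli, Olivieri and Schonmann [5] that weak mixing implies strong mixing on squares. Related results are due to van den Berg [4], using rescaled disagreement percolation, and to Alexander [3], mainly for Potts and random-cluster models. Ott [6] proves a very general result of this kind by a block exploration and a comparison with inhomogeneous percolation. The simplest proof of the sampling theorem that I know of is the one in [1], together with the correctness proof it takes from [2].

**What is new** is a simpler proof of the whole theorem: Theorem 1.1 of [1], made precise there as Theorems 5.1 and 6.1 and Corollary 5.2. (Numbering follows the arXiv version.) There are three simplifications.

1. The proof in [1] changes one boundary spin at a time, couples outwards on square frames around that spin, discards frames that run alongside a mesh line, and sums over the boundary. We contract inwards on frames centred at the crossing of the two mesh lines. This handles the whole boundary at once, and no frame is exceptional.
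2. The proof in [1] estimates a double sum over pairs of vertices by cutting it into L-shaped pieces. We only count the vertices of a frame.
3. Two short inequalities replace the branching-process comparison and the auxiliary algorithm with an oracle used in [2].

There are two by-products. First, we need only Spinka's form [7] of weak spatial mixing, which [1, §2.1] describes as not strong enough to ensure efficiency. Second, the influence bound improves from $8L\exp(-\gamma_0L^{1/4})$ to $\exp(-L^{1-o(1)})$.

The idea of coupling a frame by weak mixing away from the pinned vertices, and by softness near them, comes from [5] and [1]. Two successive uses of weak mixing followed by softness also occur in Ott's exploration [6]. No result from these papers is used below.

## 2. Setting and statement

### Spin systems

A spin system consists of a field $b:[q]\to(0,\infty)$ and a symmetric interaction $A:[q]^2\to[0,\infty)$. As in [1], we assume it is *soft*: some spin $s$ has $A(s,j)>0$ for all $j$. Other entries of $A$ may vanish.

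Write $d$ for graph distance in $\mathbb Z^2$, $\partial V$ for the outer vertex boundary of $V$, and $\oplus$ for the union of configurations. A configuration $\sigma$ on a subset of $\mathbb Z^2$ is *feasible* if $A(\sigma_u,\sigma_w)>0$ for every edge $uw$ within that subset. Padding with $s$ extends it to a feasible configuration on $\mathbb Z^2$.

For finite $V$ and feasible $\xi\in[q]^{\mathbb Z^2}$, let $\mu_V^\xi$ be the law of the configuration $X$ that equals $\xi$ off $V$ and has probability proportional to
$$\prod_{u\in V}b(X_u)\prod_{\text{edges }uw\text{ meeting }V}A(X_u,X_w).$$
This $X$ is feasible. Write $\mu^\xi_{V,U}$ for its marginal on $U\subseteq V$. Two properties follow from the formula.

**(M)** The marginal $\mu^\xi_{V,U}$ depends on $\xi$ only through $\xi_{\partial V}$. If $V'\subseteq V$ and $X\sim\mu_V^\xi$, then the law of $X$ given its spins off $V'$ is $\mu_{V'}^X$.

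**(S)** There is a constant $\alpha>0$ such that $\mu_V^\xi(X_u=s\text{ for all }u\in U)\ge\alpha^{|U|}$ for all $U\subseteq V$ and all feasible $\xi$.

For (S), let $\alpha$ be the least conditional probability of spin $s$ at a vertex given its four neighbours, and reveal $U$ one vertex at a time.

Our hypothesis is *weak spatial mixing* in the following form.

**(W)** There are $C,\gamma>0$ such that, for all finite $V$, all $U\subseteq V$ and all feasible $\xi,\xi'$,
$$d_{\rm TV}\big(\mu^\xi_{V,U},\mu^{\xi'}_{V,U}\big)\le C\,|U|\,e^{-\gamma\, d(U,V^c)}.$$

The hypothesis of [1] has $\sum_{u\in U}\sum_{w\notin V}C'e^{-\gamma' d(u,w)}$ on the right. It implies (W) with $\gamma=\gamma'/2$ and $C=C'\sum_{x\in\mathbb Z^2}e^{-\gamma d(0,x)}$, because $e^{-\gamma' d(u,w)}\le e^{-\gamma d(U,V^c)}e^{-\gamma d(u,w)}$.

A *Gibbs measure* is a law $\mu$ on feasible configurations $X$ of $\mathbb Z^2$ such that, for every finite $V$, the law of $X$ given its spins off $V$ is $\mu_V^X$. One exists by compactness. It gives positive probability to every feasible $\sigma$ on a finite set $\Lambda$: take $V=\Lambda\cup\partial\Lambda$ and put spin $s$ on $\partial\Lambda$. We write $\mu(\cdot\mid\sigma)$ for $\mu$ conditioned on $X_\Lambda=\sigma$.

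### The algorithm of Anand and Jerrum

Fix an integer $L\ge2$. The *mesh* $\Gamma$ is the set of vertices with at least one coordinate divisible by $L$. For $v\in\Gamma$, let $c\in(L\mathbb Z)^2$ satisfy $v-c\in[-L/2,L/2)^2$, and put
$$S_v=\{x:\|x-c\|_\infty<L\},\qquad \Gamma_v=\partial S_v .$$
Then $\Gamma_v\subset\Gamma$ and $|\Gamma_v|\le 8L$.

A *pinning* is a feasible configuration $\sigma$ on a finite set $\Lambda\subset\Gamma$. An *input* is a pinning together with a vertex $v\in\Gamma\setminus\Lambda$.

Given an input, let $\tau$ range over the configurations on $\Gamma_v\setminus\Lambda=\{w_1,\dots,w_k\}$ for which $\sigma\oplus\tau$ is feasible. Let $\pi^\tau=\mu^\xi_{S_v\setminus\Lambda,\,v}$, where $\xi$ is any feasible extension of $\sigma\oplus\tau$. By (M), the choice of $\xi$ does not matter. Put
$$p_i=\min_\tau\pi^\tau(i)\quad(i\in[q]),\qquad p_0=1-\sum_{i\in[q]}p_i .$$
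Write $\tau_{<j}$ for the restriction of $\tau$ to $w_1,\dots,w_{j-1}$.

> **Lazy$(\sigma,v)$**
>
> 1. Draw $i\in\{0,1,\dots,q\}$ with probability $p_i$. If $i\neq0$, return $i$.
> 2. Otherwise, for $j=1,\dots,k$ in turn, set $\tau_{w_j}\leftarrow\text{Lazy}(\sigma\oplus\tau_{<j},w_j)$. Then return $i\in[q]$ with probability $(\pi^\tau(i)-p_i)/p_0$, and forget $\tau$.

This is Algorithms 1 and 2 of [1]. There a single uniform variable makes both random choices, which gives the same law. Any returned spin $i$ has $\pi^\tau(i)>0$ for some $\tau$, so it extends $\sigma$ feasibly. Hence every recursive call receives a valid input.

Call the components of $\mathbb Z^2\setminus\Gamma$ *cells*. To sample a finite window $F\subset\mathbb Z^2$, run Lazy successively on the unpinned mesh vertices that lie in $F$ or on the boundary of a cell meeting $F$, adding each output to the pinning. Then fill each cell meeting $F$ from its Gibbs distribution given its boundary, by enumeration.

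For fixed $L$, filling a cell or executing a call (apart from its subcalls) takes a bounded number of arithmetic operations, random choices and look-ups of spins. As in [1], we count these at unit cost.

**Theorem.** *A soft spin system on $\mathbb Z^2$ satisfying (W) has a unique Gibbs measure $\mu$. There is $L_0$ such that the following hold for every $L\ge L_0$ and every pinning $\sigma$, including the empty one.*

*(a) For every unpinned $v\in\Gamma$, Lazy$(\sigma,v)$ makes at most $2$ calls in expectation, counting itself. Its output has law $\mu(X_v\in\cdot\mid\sigma)$.*

*(b) Every finite window $F$ is sampled exactly from $\mu(X_F\in\cdot\mid\sigma)$ in expected time $O(|F|)$. The constant depends only on $L$ and the spin system.*

## 3. Proof

### Recursion is rare

Let $\delta_L$ be the supremum of $p_0$ over all inputs.

**Lemma 1.** *As $L\to\infty$, $\delta_L\le q\exp(-L^{1-o(1)})$.*

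One use of (W) couples a frame except for four gaps around the mesh lines. A second use, inside the gaps, leaves only $o(\log L)$ vertices. Softness couples those with probability $L^{-o(1)}$, and there is room for $L^{1-o(1)}$ attempts.

*Proof.* Put
$$m=\lceil(\log L)^2\rceil,\qquad h=\lceil(\log L)^{1/2}\rceil,\qquad \kappa=\tfrac14\alpha^{16h},$$
and take $L$ so large that
$$8CL\,e^{-\gamma m}\le\tfrac12,\qquad 8Cm\,e^{-\gamma h}\le\tfrac12. \tag{1}$$

Fix an input and translate so that $c=0$. Then $\|v\|_\infty\le L/2$, and every pinned vertex of $S_v$ lies on a coordinate axis. For integers $L/2<r\le L$, define
$$V_r=\{x:\|x\|_\infty<r\}\setminus\Lambda,\qquad \Delta(r)=\max_{\xi,\xi'}\,d_{\rm TV}\big(\mu^\xi_{V_r,v},\mu^{\xi'}_{V_r,v}\big),$$
where $\xi,\xi'$ range over feasible extensions of $\sigma$. We claim that
$$\Delta(r+m)\le(1-\kappa)\,\Delta(r)\qquad\text{for }L/2<r\le L-m. \tag{2}$$

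Let $V=V_{r+m}$, and consider the frame $D=\{x:\|x\|_\infty=r\}\setminus\Lambda$. Let $t(u)=\min(|u_1|,|u_2|)$ be the distance from $u$ to the axes. Each value of $t$ occurs at most $8$ times on $D$, and $d(u,V^c)\ge\min(t(u),m)$ for $u\in D$. So $D$ splits into three parts with the following sizes and distances:
$$
\begin{array}{lll}
U_1=\{u\in D:\ t(u)\ge m\}, & |U_1|\le 8L, & d(U_1,V^c)\ge m,\\[2pt]
U_2=\{u\in D:\ h\le t(u)\le m-h\},\quad & |U_2|\le 8m,\quad & d(U_2,V^c\cup U_1)\ge h,\\[2pt]
U_3=D\setminus(U_1\cup U_2), & |U_3|\le 16h. &
\end{array}
$$

Fix $\xi,\xi'$. Generate $X\sim\mu_V^\xi$ and $X'\sim\mu_V^{\xi'}$ first on $U_1$, then on $U_2$, then on $U_3$, and then on the rest of $V$. At each stage use an optimal coupling of the two conditional laws, which are given by (M). Whatever happened at earlier stages, the two copies agree

- on $U_1$ with probability at least $\frac12$, by (1) and (W) in the domain $V$;
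- on $U_2$ with probability at least $\frac12$, by (1) and (W) in the domain $V\setminus U_1$;
- on $U_3$ with probability at least $\alpha^{16h}$, since by (S) both laws give at least this mass to the all-$s$ configuration.

Hence $\Pr(X_D=X'_D)\ge\kappa$.

By (M), $\mu^\xi_{V,v}=\mathbb E\,\mu^X_{V_r,v}$, and likewise for $\xi'$ and $X'$. Therefore
$$d_{\rm TV}\big(\mu^\xi_{V,v},\mu^{\xi'}_{V,v}\big)\le\mathbb E\,d_{\rm TV}\big(\mu^X_{V_r,v},\mu^{X'}_{V_r,v}\big).$$
Both $X$ and $X'$ are feasible extensions of $\sigma$, so the distance inside the expectation is at most $\Delta(r)$. It is zero when $X_D=X'_D$, because $\partial V_r\subseteq D\cup\Lambda$. This proves (2).

Apply (2) $n=\lfloor L/(3m)\rfloor$ times, starting from radius $L$. Since $n=L^{1-o(1)}$ and $\kappa=L^{-o(1)}$,
$$\Delta(L)\le(1-\kappa)^n\le e^{-\kappa n}=\exp(-L^{1-o(1)}),$$
uniformly over inputs. Finally, $V_L=S_v\setminus\Lambda$. So, as in [2], for any fixed $\tau$,
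$$p_0=\sum_{i\in[q]}\Big(\pi^\tau(i)-\min_{\tau'}\pi^{\tau'}(i)\Big)\le q\,\Delta(L).\qquad\blacksquare$$

### Running time

**Lemma 2.** *If $8L\delta_L\le\frac12$, then on every input the total number $N$ of calls satisfies $\mathbb EN\le2$.*

*Proof.* Order the calls by starting time, allowing $N=\infty$. Let $N_n=\min(N,n)$, and let $R_n$ count those among the first $N_n$ calls that enter step 2. Every call except the first is started by an earlier call in step 2, and each such call starts at most $8L$ calls directly. Thus $N_n\le1+8LR_n$.

Given everything before it, a call enters step 2 with probability at most $\delta_L$. Hence
$$\mathbb ER_n\le\delta_L\sum_{j=1}^n\Pr(N\ge j)=\delta_L\,\mathbb EN_n.$$
So $\mathbb EN_n\le1+\frac12\mathbb EN_n$, which gives $\mathbb EN_n\le2$. Let $n\to\infty$. $\blacksquare$

Lemmas 1 and 2 do not use the finiteness of $\Lambda$.

### Exactness

The last step is the familiar least-fixed-point argument for recursive programs.

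**Lemma 3.** *For every $L$, every Gibbs measure $\mu$, every input and every spin $i$,*
$$\Pr\big(\mathrm{Lazy}(\sigma,v)\text{ halts and returns }i\big)\le\mu(X_v=i\mid\sigma).$$
*If the call halts almost surely, equality holds.*

*Proof.* Let $P_n(\sigma,v,i)$ be the probability of returning $i$ using at most $n$ levels of calls. We show by induction on $n$, for all inputs at once, that $P_n(\sigma,v,i)\le\mu(X_v=i\mid\sigma)$. The base case is $P_0=0$.

Since $\pi^\tau(i)-p_i\ge0$, the induction hypothesis and the chain rule give
$$
\begin{aligned}
P_{n+1}(\sigma,v,i)&=p_i+\sum_\tau\big(\pi^\tau(i)-p_i\big)\prod_{j=1}^kP_n(\sigma\oplus\tau_{<j},w_j,\tau_{w_j})\\
&\le p_i+\sum_\tau\big(\pi^\tau(i)-p_i\big)\,\mu(\tau\mid\sigma)\\
&=\mu(X_v=i\mid\sigma).
\end{aligned}
$$
The last line uses $\sum_\tau\mu(\tau\mid\sigma)=1$ and the Gibbs property $\pi^\tau(i)=\mu(X_v=i\mid\sigma\oplus\tau)$.

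Letting $n\to\infty$ proves the inequality. If the call halts almost surely, both sides sum to $1$ over $i$, so they are equal. $\blacksquare$

### Proof of the Theorem

By Lemma 1, choose $L_0$ so that $8L\delta_L\le\frac12$ for all $L\ge L_0$. Let $\mu$ be any Gibbs measure. Lemmas 2 and 3 give (a).

For (b), the window procedure runs Lazy on at most $4L|F|$ mesh vertices and fills at most $|F|$ cells. By (a), it makes at most $8L|F|$ calls in expectation, so its expected time is $O(|F|)$.

By (a) and the chain rule, the sampled mesh spins have their correct joint law under $\mu(\cdot\mid\sigma)$. Given these spins and $\sigma$, the Gibbs property says that the cells meeting $F$ are independent, each with its Gibbs distribution given its boundary. So the output on $F$ is exact.

Finally, the procedure does not depend on $\mu$. Taking $\sigma$ empty shows that all Gibbs measures have the same finite marginals, so $\mu$ is unique. $\blacksquare$
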